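\documentclass[reqno,11pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{example}[Thm]{Example}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ga}{\alpha}
\newcommand{\gl}{\lambda}
\newcommand{\gre}{\epsilon}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\co}{\mathcal{O}}

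\begin{document}
\parskip=4pt
\baselineskip=14pt

\title{Cominuscule points and hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Graham and Kreiman for the Hilbert series and multiplicity at a generalized cominuscule point of a scheme with a torus action. Both formulas come from a single induction, in which the scheme is cut by a function of degree one. The proof needs no degeneration to the tangent cone, no free resolution, and no comparison of $K$-theory with Chow groups. We deduce the formulas at cominuscule points of Schubert varieties.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
At certain fixed points of a torus action, the Hilbert series and multiplicity of a scheme can be read off from its classes in equivariant $K$-theory and Chow groups. This happens at all fixed points of Schubert varieties in cominuscule flag varieties; see \cite[Section 9]{IkNa:09} and \cite{GrKr:15}. Graham and Kreiman \cite[Theorem 3.9]{GrKr:21} proved that it happens whenever the scheme has a slice $\cn$ whose tangent weights all take the value $-1$ on some rational cocharacter $v$. They call such points generalized cominuscule. Our aim is to give a simpler proof of their theorem, in the same generality.

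The difficulty is that the hypothesis concerns only the tangent space of $\cn$, while the classes are computed in a larger representation $V$. The slice need not be a cone in $V$, and $v$ may vanish on weights of $V$, in which case the formulas appear to read $0/0$. Graham and Kreiman overcome this by degenerating $\cn$ to its tangent cone, and then passing from $V$ to the tangent space by the self-intersection formula. For the Hilbert series of the cone they invoke \cite[Prop.~2.2]{GrKr:15}, which rests on an equivariant free resolution. For its multiplicity they give a separate argument, restricting to a one-dimensional torus and comparing with the Chow groups of projective space.

We replace all of these steps by two observations. First, near the fixed point, the grading defined by $v$ makes the coordinate ring $A$ of the slice an algebra generated in degree one. Second, if $y\in A$ is a weight vector of degree one, then the exact sequence
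\[
0\longrightarrow A/\Ann(y)\stackrel{y}{\longrightarrow} A\longrightarrow A/yA\longrightarrow 0
\]
makes the two sides of each formula satisfy the same recursion. Noetherian induction then reduces the theorem to the case of a point. The slice never moves inside $V$, and the only weights by which we divide take the value $-1$ on $v$, so the expression $0/0$ does not arise. Apart from the definitions and formal properties of the objects in the statement, we use only Krull's intersection theorem and the formula for the cycle of a Cartier divisor.

The ingredients have a long history. The induction is modeled on the Hilbert--Serre proof that Hilbert series are rational \cite[Theorem 11.1]{AtMa:69}, in the form with ideal quotients that is used for computation (cf.~\cite{BaSt:92}). Calculating equivariant multiplicities by cutting with weight vectors is an idea from the theory developed by Joseph \cite{Jos:84}, Rossmann \cite{Ros:89} and Brion \cite{Bri:97}. Graham and Kreiman themselves point out, using a result of Brion, that the slice can be re-embedded as a cone \cite[Remark 3.4, Example 3.7]{GrKr:21}. They note that to exploit this one would have to compare the classes of the two embeddings. Our contribution is to observe that the induction makes such a comparison unnecessary and proves both formulas at once.

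Two other approaches are close to this one. Anderson, Gonzales and Payne \cite[Prop.~6.3]{AGP:21} express equivariant multiplicities in both theories in terms of the tangent cone, again by a deformation. The character formula of \cite[Prop.~2.1]{GrKr:15}, a version of a result of Bressler, gives a quick route to the Hilbert series when the weights of $V$ lie in an open half-space. That condition holds for Schubert varieties, but is not assumed in the general theorem, and the multiplicity formula requires a further argument.

Section \ref{s.prelim} fixes notation and records what the exact sequence says about equivariant classes. The main theorem is proved in Section \ref{s.general} and applied to Schubert varieties in Section \ref{s.schubert}. Section \ref{s.examples} illustrates the two steps of the proof.

\section{Notation and preliminaries}\label{s.prelim}

\subsection{Hilbert series and multiplicities}
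All schemes are of finite type over an algebraically closed field $\F$, and they need not be reduced. If $x$ is a closed point of $X$ with maximal ideal $\fm$, put
\[
H(X,x)=\sum_{n\geq 0}\dim(\fm^n/\fm^{n+1})\,t^n .
\]
This is a rational function whose pole at $t=1$ has order $\dim_xX=\dim\co_{X,x}$ (see \cite[Ch.~11]{AtMa:69}). The multiplicity $\mult(X,x)$ is the value of $(1-t)^{\dim_xX}H(X,x)$ at $t=1$. Replacing $(X,x)$ by $(\A^1\times X,(0,x))$ adjoins a variable to $\bigoplus\fm^n/\fm^{n+1}$. It therefore divides the Hilbert series by $1-t$ and preserves the multiplicity.

\subsection{Tori and evaluation maps}
Let $T$ be a torus with character group $\hat T$. Its representation ring $R(T)$ has $\Z$-basis $\{e^{\gl}\}_{\gl\in\hat T}$, and $S(\hat T)$ is the symmetric algebra of $\hat T$ over $\Z$. Both rings are domains. For a representation $V$ with weights $\ga_1,\dots,\ga_d$, listed with multiplicity, the coordinate functions have weights $-\ga_j$, and we set
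\[
\gl_{-1}(V^*)=\prod_j(1-e^{-\ga_j}),\qquad c_d^T(V)=\prod_j\ga_j .
\]

A rational cocharacter is an element $v\in\Hom(\hat T,\QQ)$; in \cite{GrKr:21} these are called the rational elements of the Lie algebra of $T$. We write $\gl(v)$ for the value of $v$ on $\gl$. Choose $r>0$ so that $rv$ has integer values. There are ring homomorphisms
\begin{align*}
\ev_v&:R(T)\to\Z[t^{\pm1/r}], & e^{\gl}&\mapsto t^{\gl(v)},\\
\ev_{-v}&:S(\hat T)\to\QQ, & \gl&\mapsto-\gl(v).
\end{align*}
Call an element of the fraction field of $R(T)$ or $S(\hat T)$ \emph{regular} if it can be written as $f/g$, where $g$ has nonzero evaluation. The regular elements form a subring, and evaluation extends uniquely to a homomorphism from this subring to $\QQ(t^{1/r})$ or $\QQ$, respectively. Thus fractions are evaluated after cancellation, as in \cite[Remark 3.10]{GrKr:21}.

\subsection{Equivariant $K$-theory and Chow groups}\label{ss.classes}
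Let $Y$ be a closed $T$-invariant subscheme of a nonsingular $T$-variety $M$. It has a class $[\co_Y]\in K_T(M)$. If $Z_1,\dots,Z_s$ are its irreducible components of dimension $k$, and $n_j$ is the length of $\co_{Y,Z_j}$, we put
\[
[Y]_k=\sum_jn_j[Z_j]\in A_k^T(M)
\]
(see \cite{EdGr:98} for equivariant Chow groups). For $Y$ of pure dimension $k$, this is the fundamental class $[Y]$.

A fixed point $x\in M$ gives pullbacks $i_x^*:K_T(M)\to R(T)$ and $i_x^*:A_*^T(M)\to S(\hat T)$. They are linear over $R(T)$ and $S(\hat T)$, respectively, and send $[\co_M]$ and $[M]$ to $1$. Pullbacks are functorial, and flat pullback takes the classes of $Y$ to those of its inverse image. In particular, $i_x^*[\co_Y]$ and $i_x^*[Y]_k$ can be computed in any invariant open neighborhood of $x$.

\begin{Lem}\label{l.cut}
Let $Y=\spec A$ be a closed invariant subscheme of a representation $V$, with $\dim Y\leq k$. Let $y\in A$ have weight $-\ga$, and set
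\[
D=\spec A/yA,\qquad E=\spec A/\Ann(y).
\]
\begin{enumerate}
\item $[\co_Y]=[\co_D]+e^{-\ga}[\co_E]$ and $[Y]_k=[D]_k+[E]_k$.
\item If $E=Y$, then $\dim D\leq k-1$ and $[D]_{k-1}=\ga\cdot[Y]_k$.
\end{enumerate}
\end{Lem}

\begin{proof}
In the exact sequence
\begin{equation}\label{e.sequence}
0\longrightarrow A/\Ann(y)\stackrel{y}{\longrightarrow}A\longrightarrow A/yA\longrightarrow0,
\end{equation}
multiplication by $y$ shifts weights by $-\ga$. This gives the first equation of (1). The second follows by taking lengths at the generic points of the $k$-dimensional components $Z_j$ of $Y$.

If $E=Y$, then $y$ is not a zero divisor. Hence $D$ contains no component of $Y$, and $\dim D\leq k-1$. View $y$ as an invariant section of the trivial line bundle with fiber of weight $\ga$. Then $\ga\cdot[Z_j]=[Z_j\cap D]$, by the definition of the first Chern class. It remains to see that $\sum n_j[Z_j\cap D]=[D]_{k-1}$ as cycles. This identity holds for any effective Cartier divisor on a scheme of pure dimension $k$ \cite[Lemma 1.7.2]{Ful:84}. We reduce to that case by deleting the components of $Y$ of dimension less than $k$. They meet $D$ in dimension less than $k-1$, so no coefficient in the identity is affected.
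\end{proof}

Starting with $Y=V$ and cutting by the $d$ coordinate functions in turn, we obtain the classes of the origin:
\begin{equation}\label{e.point}
i_0^*[\co_{\{0\}}]=\gl_{-1}(V^*),\qquad i_0^*[\{0\}]_0=c_d^T(V).
\end{equation}

\section{Generalized cominuscule points}\label{s.general}
In this section $V$ is a $d$-dimensional representation of $T$ with no zero weight, and $v$ is a rational cocharacter. The values of $v$ on the weights of $V$ are unrestricted.

\subsection{The grading defined by $v$}
Let $Y=\spec A$ be a closed invariant subscheme of $V$. We grade $A$ by $\QQ$, giving a function of weight $\gl$ the degree $\gl(v)$. Invariant ideals are then homogeneous.

\begin{Def}
The subscheme $Y$ is \emph{standard} if $0\in Y$ and the $\F$-algebra $A$ is generated by its degree one part $A_1$.
\end{Def}

Suppose that $Y$ is standard. Functions of nonzero weight vanish at $0$, so the ideal $\fm$ of $0$ satisfies $\fm^n=\bigoplus_{j\geq n}A_j$. Hence
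\begin{equation}\label{e.graded}
H(Y,0)=\sum_{n\geq0}(\dim A_n)\,t^n .
\end{equation}
Every proper homogeneous ideal lies in $\fm$, so every nonempty closed invariant subscheme of $Y$ contains $0$ and is standard. In particular, all components of $Y$ contain $0$, and $\dim Y=\dim_0Y$.

\begin{Lem}\label{l.standard}
Let $\cn\subset V$ be a closed invariant subscheme containing $0$, such that $\ga(v)=-1$ for all weights $\ga$ of $T_0\cn$. Then $\cn$ agrees with a standard subscheme on an invariant open neighborhood of $0$ in $V$.
\end{Lem}

\begin{proof}
Let $J\subset\F[\cn]$ be the intersection of the powers of the ideal of $0$. By Krull's intersection theorem, $J$ vanishes in the local ring at $0$. Its support is thus a closed invariant set missing $0$. Outside this set, $\cn$ agrees with $Y=\spec A$, where $A=\F[\cn]/J$.

Let $\fm\subset A$ be the ideal of $0$. By hypothesis $\fm/\fm^2=(T_0\cn)^*$ is concentrated in degree $1$, so $\fm^n/\fm^{n+1}$ is concentrated in degree $n$. Since $\bigcap\fm^n=0$, a nonzero homogeneous element of $A$ lies in $\fm^n\setminus\fm^{n+1}$ for some integer $n\geq0$, and its degree must be $n$. Therefore $A=A_0\oplus A_1\oplus\cdots$, we have $A_n\subset\fm^n$, and $A_n\to\fm^n/\fm^{n+1}$ is injective. This map is also surjective, because its target is concentrated in degree $n$. So $A$ is isomorphic to the graded algebra $\bigoplus\fm^n/\fm^{n+1}$, which is generated in degree one.
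\end{proof}

\subsection{Cutting by functions of degree one}
For $Y$ standard and $k\geq\dim Y$, write $H(Y)=H(Y,0)$ and
\[
\kappa(Y)=\frac{i_0^*[\co_Y]}{\gl_{-1}(V^*)},\qquad
\gre_k(Y)=\frac{i_0^*[Y]_k}{c_d^T(V)},\qquad
m_k(Y)=(1-t)^kH(Y)\big|_{t=1}.
\]

\begin{Prop}\label{p.induction}
If $Y$ is standard and $k\geq\dim Y$, then $\kappa(Y)$ and $\gre_k(Y)$ are regular, and
\[
\ev_v\kappa(Y)=H(Y),\qquad \ev_{-v}\gre_k(Y)=m_k(Y).
\]
\end{Prop}

\begin{proof}
We use Noetherian induction on the closed subscheme $Y=\spec A$, treating all $k$ together. If $A_1=0$, then $Y$ is the reduced origin. By \eqref{e.point}, $\kappa(Y)=1=H(Y)$, while $\gre_k(Y)$ and $m_k(Y)$ are both $1$ for $k=0$ and both $0$ for $k>0$.

Otherwise choose a nonzero weight vector $y\in A_1$, of weight $-\ga$. Since $y$ has degree one,
\begin{equation}\label{e.values}
\ev_v(e^{-\ga})=t,\qquad \ev_{-v}(\ga)=1.
\end{equation}
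Define $D$ and $E$ as in Lemma \ref{l.cut}. Because $y$ is neither zero nor a unit, both are nonempty, hence standard, and $D\neq Y$. By \eqref{e.sequence} and \eqref{e.graded}, $H(Y)=H(D)+tH(E)$. We combine this equation with Lemma \ref{l.cut}.

If $E\neq Y$, the inductive hypothesis applies to $D$ and $E$, and we have
\begin{align*}
\kappa(Y)&=\kappa(D)+e^{-\ga}\kappa(E), & H(Y)&=H(D)+tH(E),\\
\gre_k(Y)&=\gre_k(D)+\gre_k(E), & m_k(Y)&=m_k(D)+m_k(E).
\end{align*}
If $E=Y$, it applies to $D$ with $k-1$ in place of $k$, and we have
\begin{align*}
\kappa(Y)&=\kappa(D)/(1-e^{-\ga}), & H(Y)&=H(D)/(1-t),\\
\gre_k(Y)&=\gre_{k-1}(D)/\ga, & m_k(Y)&=m_{k-1}(D).
\end{align*}
In either case, \eqref{e.values} shows that each expression in the left column is regular and evaluates to the expression beside it.
\end{proof}

\subsection{Hilbert series and multiplicity formulas}

\begin{Def}[{\cite[Def.~3.3]{GrKr:21}}]\label{d.general}
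Let $M$ be a nonsingular $T$-variety and $X\subset M$ a closed invariant subscheme. A fixed point $x\in X$ is a \emph{generalized cominuscule point} if the following conditions hold.
\begin{enumerate}
\item Some invariant open neighborhood $M_0$ of $x$ is equivariantly isomorphic to a product $V'\times V$ of representations, where $V$ has no zero weight and $x$ corresponds to the origin.
\item This isomorphism takes $X\cap M_0$ to $V'\times\cn$, for a closed invariant subscheme $\cn\subset V$ (the slice).
\item Some rational cocharacter $v$ satisfies $\ga(v)=-1$ for all weights $\ga$ of the Zariski tangent space $T_0\cn$.
\end{enumerate}
\end{Def}

\begin{Thm}[{Graham--Kreiman \cite[Theorem 3.9]{GrKr:21}}]\label{t.main}
Let $x$ be a generalized cominuscule point of $X$, with $V'$, $V$ and $v$ as in Definition \ref{d.general}. Put $d'=\dim V'$, $d=\dim V$ and $n=\dim_xX$. Then the two fractions being evaluated below are regular, and
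\begin{align}
H(X,x)&=\frac{1}{(1-t)^{d'}}\,\ev_v\Big(\frac{i_x^*[\co_X]}{\gl_{-1}(V^*)}\Big),\label{e.hilbert}\\
\mult(X,x)&=\ev_{-v}\Big(\frac{i_x^*[X]_n}{c_d^T(V)}\Big).\label{e.mult}
\end{align}
\end{Thm}

\begin{proof}
By Lemma \ref{l.standard}, $\cn$ agrees with a standard subscheme $Y$ on an invariant neighborhood of $0$. All terms of the formulas can be computed in an invariant neighborhood of $x$, so we may assume that $M=V'\times V$ and $X=V'\times Y$. Let $k=\dim Y=n-d'$. The classes of $X$ are the pullbacks of those of $Y$ under the projection to $V$. Hence the two fractions are $\kappa(Y)$ and $\gre_k(Y)$. On the other hand, $H(X,x)=H(Y)/(1-t)^{d'}$ and $\mult(X,x)=m_k(Y)$. Now apply Proposition \ref{p.induction}.
\end{proof}

\begin{Rem}
In \cite{GrKr:21}, formula \eqref{e.mult} is written with $[X]$ in place of $[X]_n$, and pure dimension is implicit: it is a hypothesis of Proposition 3.1(1) there, on which the proof relies. The two classes have the same pullback if all components through $x$ have the same dimension. In general $[X]_n$ is the class one needs. For example, the union of a plane and a transverse line in $\A^3$, with the dilation action, has multiplicity $1$ at the origin, whereas the sum of the classes of both components would give $2$.
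\end{Rem}

\begin{Rem}
The induction also gives the explicit cancellation of \cite[Remark 3.10]{GrKr:21}. In the proof of Proposition \ref{p.induction}, we have $T_0E\subset T_0Y$, and $T_0Y/T_0D$ is a line of weight $\ga$. The recursions therefore show that $\kappa(Y)$ and $\gre_k(Y)$ can be written with denominators $\prod(1-e^{-\beta})$ and $\prod\beta$, where $\beta$ runs over the weights of $T_0Y$, with multiplicity.
\end{Rem}

\section{Cominuscule points of Schubert varieties}\label{s.schubert}
To apply Theorem \ref{t.main} to Schubert varieties we need a product decomposition near a fixed point. It is that of \cite[Section 4.3]{GrKr:21}; we prove it here directly in the full flag variety.

\subsection{Slices to Schubert varieties}
Let $G$ be a semisimple group with opposite Borel subgroups $B=TU$ and $B^-=TU^-$. Let $\Phi^+$ and $\Phi^-$ be the sets of roots of $U$ and $U^-$, and let $W$ be the Weyl group. We use the same letter for an element of $W$ and a representative in $G$. Fix $w\leq x$ in $W$, so that $xB$ lies in the Schubert variety $X^w=\overline{B^-wB}/B$.

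Let $P\supset B$ be the parabolic subgroup whose Levi factor $L\supset T$ has as its simple roots the simple roots $\ga$ with $w\ga>0$. Let $U_P^-$ be the unipotent radical of the opposite parabolic subgroup, and put $U_L^-=U^-\cap L$. Denote the sets of roots of these two groups by $\Phi(\fu_P^-)$ and $\Phi_L^-$; they partition $\Phi^-$. Define
\[
U_1=xU_P^-x^{-1}\cap U^-,\qquad U_2=xU_P^-x^{-1}\cap U,\qquad U_3=xU_L^-x^{-1}.
\]
The sets of roots of these three groups partition $x\Phi^-$. A closed $T$-stable subgroup of $xU^-x^{-1}$ is, as a variety, the product of its root subgroups in any order \cite[14.4]{Bor:91}. So each $U_j$ is equivariantly isomorphic to a representation of $T$, and $(a,b,c)\mapsto abcxB$ identifies $U_1\times U_2\times U_3$ equivariantly with the open cell $M_0=xU^-B/B$. The slice of \cite[Def.~4.5]{GrKr:21} is
\[
\cn_x^w=\{b\in U_2\mid bxB\in X^w\}.
\]

\begin{Lem}\label{l.slice}
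Under this identification, $X^w\cap M_0=U_1\times\cn_x^w\times U_3$.
\end{Lem}

\begin{proof}
The choice of $L$ gives $wU_L^-w^{-1}\subset U^-$. Since $U_L^-B$ is dense in $P$, the set $B^-wB=B^-wU_L^-B$ is dense in $B^-wP$. Its closure $Z$ in $G$ is therefore stable under $B^-$ on the left and $P$ on the right. For $(a,b,c)\in U_1\times U_2\times U_3$ we have $abcx=a(bx)(x^{-1}cx)$, with $a\in B^-$ and $x^{-1}cx\in P$. Hence $abcx\in Z$ if and only if $bx\in Z$. This proves the equality of sets. With the reduced structure on $\cn_x^w$ both sides are reduced, so it is an equality of schemes.
\end{proof}

It follows that $\cn_x^w$ is also the scheme-theoretic intersection of $X^w$ with $U_2xB/B$.

\subsection{Formulas at cominuscule points}
Following \cite[Def.~5.1]{GrKr:21}, call $x$ \emph{cominuscule in $X^w$} if some rational cocharacter $v$ takes the value $-1$ on every weight of the tangent space to $\cn_x^w$ at the identity.

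\begin{Thm}[{Graham--Kreiman \cite[Theorem 5.10]{GrKr:21}}]
Let $x$ be cominuscule in $X^w$, with $v$ as above. Put $\Psi=x\Phi(\fu_P^-)\cap\Phi^+$ and $d'=|\Phi^+|-\ell(x)+|x\Phi_L^-\cap\Phi^+|$. Then
\begin{align*}
H(X^w,xB)&=\frac{1}{(1-t)^{d'}}\,\ev_v\Big(\frac{i_{xB}^*[\co_{X^w}]}{\prod_{\ga\in\Psi}(1-e^{-\ga})}\Big),\\
\mult(X^w,xB)&=\ev_{-v}\Big(\frac{i_{xB}^*[X^w]}{\prod_{\ga\in\Psi}\ga}\Big).
\end{align*}
\end{Thm}

\begin{proof}
By Lemma \ref{l.slice}, Theorem \ref{t.main} applies to the irreducible variety $X^w$, with $V'=U_1\times U_3$ and $V=U_2$. The weights of $V$ are the elements of $\Psi$, each occurring once. Since $|x\Phi^-\cap\Phi^+|=\ell(x)$, we have $|\Psi|=\ell(x)-|x\Phi_L^-\cap\Phi^+|$. Thus $\dim V'=|\Phi^+|-|\Psi|=d'$.
\end{proof}

\section{Examples}\label{s.examples}

\begin{example}
A slice need not itself be standard. Let $T=\G_m$, let $\gl$ generate $\hat T$, and let $\gl(v)=1$. Suppose that $V$ has coordinates $a,b$ of weights $\gl,-\gl$, and that $\cn$ is defined by $b(ab-1)=0$. The hypothesis of Lemma \ref{l.standard} holds, although the weights of $V$ lie in no open half-space. On $\cn$ we have $b=ab^2=a^2b^3=\cdots$, and $J=(b)$. The lemma discards the hyperbola $ab=1$ and keeps the $a$-axis.
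\end{example}

\begin{example}
Let $T=\G_m^2$, and let $\gl,\mu$ be a basis of $\hat T$. Suppose that $V$ has coordinates $a,b,c,z$ of weights $\gl,\mu,2\gl,\gl-\mu$, and that $\cn$ is defined by the ideal $(ab,\,c-a^2,\,z)$. The tangent space condition forces $\gl(v)=\mu(v)=1$, so $\gl_{-1}(V^*)$ and $c_4^T(V)$ both evaluate to zero. The slice is not a cone in $V$, but it is standard, with coordinate ring $\F[a,b]/(ab)$.

Take $y=a$. Then $D$ is the $b$-axis, and $E$ is the parabola $b=z=0$, $c=a^2$. Cutting $D$ by $b$, or $E$ by $a$, leaves the reduced origin. The recursions give
\[
\kappa(\cn)=\frac{1}{1-e^{\mu}}+\frac{e^{\gl}}{1-e^{\gl}},\qquad
\gre_1(\cn)=-\frac1\mu-\frac1\gl .
\]
Evaluating, we find $H(\cn,0)=(1+t)/(1-t)$ and $\mult(\cn,0)=2$, as expected for a node.
\end{example}

\end{document}
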